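\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\Est}{\mathsf{Est}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\TV}{D_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\otil}{\widetilde{O}}
\newcommand{\xhdr}[1]{\vspace{6pt}\noindent{\bf #1.}}

\title{Minimax Regret of Contextual Pricing\\ with Shape-Constrained Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
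We study contextual pricing with linear valuations. In each of $T$ rounds, a buyer's value is an unknown linear function of a $d$-dimensional context plus noise from an unknown distribution. The seller learns only whether the posted price was accepted. For arbitrary noise the optimal regret grows as $T^{2/3}$, and faster nonparametric rates have required quantitative smoothness assumptions. What the standard shape assumptions of auction theory achieve on their own has remained open.

We show that the minimax regret is $\widetilde\Theta(T^{3/5}+\sqrt{dT})$ both for regular noise and for monotone hazard rate (MHR) noise. For noise with a log-concave density, we prove an upper bound of $\otil(T^{5/9}+\sqrt{dT})$ and a lower bound of $\Omega(T^{5/9})$. The upper bounds hold for adversarial contexts, and they need no bound on the density, on its derivatives, or on the curvature of revenue. All of them follow from one reduction of contextual pricing to online regression, which uses half-concavity to test a revenue forecast at $O(\log^2T)$ prices.
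\end{abstract}

\section{Introduction}

A seller who meets a different customer in every round has to learn prices from features. The standard model of this task writes the buyer's value as a linear function of an observed context plus independent noise. When the noise distribution is known and log-concave, the regret can be logarithmic in the number of rounds $T$ \cite{JN19,XW21}. When it is unknown and arbitrary, the optimal exponent of $T$ is $2/3$ \cite{KL03,XW22,TGMP24,XW26}. A recent line of work obtains exponents between these extremes. It assumes that the unknown distribution has bounded derivatives, and usually also that revenue is curved around a unique optimal price \cite{FGY24,WC25,FHLXZ26,GZMZ26}.

Auction theory restricts distributions in a different way. Its usual hypotheses, regularity and a monotone hazard rate, concern shape and involve no constants. Without contexts they are known to help. They lower the regret to $\otil(\sqrt T)$ \cite{SW24}, and they save a factor $1/\eps$ in the number of pricing queries needed to find an $\eps$-optimal price \cite{LSTW23a,TWZ26}. These algorithms search a single revenue curve by offering the same price many times. With contexts, the curve can move in every round. To our knowledge, no bound better than $T^{2/3}$ has been known in that setting under a shape assumption alone.

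Formally, fix $1\le d\le T$ and an unknown $\theta\in[-1,1]^d$. In round $t$ the seller sees a context $x_t\in[-1,1]^d$, which an adversary may choose using the past. The buyer's value is
\[
v_t=\theta^\top x_t+\xi_t,
\]
where $\xi_t$ is a fresh draw from an unknown distribution on $\mathbb R$ with survival function $S(z)=\Pr[\xi_t\ge z]$. The seller posts $P_t\in[0,1]$ and observes $y_t=\mathbf 1\{v_t\ge P_t\}$. Let $S_t(p)=S(p-\theta^\top x_t)$ be the demand curve of round $t$ and $R_t(p)=pS_t(p)$ its revenue curve. The regret is
\[
\Reg=\E\sum_{t=1}^T\Big(\max_{p\in[0,1]}R_t(p)-R_t(P_t)\Big).
\]
The minimax regret of a class of noise distributions is the smallest bound on $\Reg$ that one algorithm can guarantee for every $\theta$, every adversary and every distribution in the class.

\xhdr{Shape constraints}
We consider three nested classes, and none of them satisfies the smoothness hypotheses of earlier work.
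\begin{itemize}
\item \textbf{Regular noise} may have a discontinuous density, an atom at the top of its support, and a whole interval of optimal prices.
\item \textbf{MHR noise} has a unique optimal price whenever the optimal revenue is positive, but the revenue curve may have a kink or a jump there.
\item \textbf{Noise with a log-concave density} includes the Gaussian, logistic, Laplace and uniform distributions, at arbitrarily small scales.
\end{itemize}

\subsection{Our Contributions}

We determine the optimal exponent of $T$ for all three classes, and the optimal dependence on $d$ for the first two. Table~\ref{tab:results} lists the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
\hline
\textbf{Noise} & \textbf{Previous Bound} & \textbf{Upper Bound} & \textbf{Lower Bound}\\
\hline
Regular & $\otil(T^{2/3})$ & $\otil(T^{3/5}+\sqrt{dT})$ & $\Omega(T^{3/5}+\sqrt{dT})$\\
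MHR & $\otil(T^{2/3})$ & $\otil(T^{3/5}+\sqrt{dT})$ & $\Omega(T^{3/5}+\sqrt{dT})$\\
Log-concave density & $\otil(T^{2/3})$ & $\otil(T^{5/9}+\sqrt{dT})$ & $\Omega(T^{5/9})$\\
\hline
\end{tabular}
\caption{Regret with unknown noise. The previous bound is for fixed $d$ and bounded noise. It also needs either a Lipschitz distribution function \cite{TGMP24} or well-conditioned i.i.d.\ contexts \cite{XW26}. The notation $\otil$ hides powers of $\log T$.}
\label{tab:results}
\end{table}

\begin{theorem}[Informal version of Theorems~\ref{thm:reg-upper} and~\ref{thm:mhr-lower}]
For regular noise, and also for MHR noise, the minimax regret is $\widetilde\Theta(T^{3/5}+\sqrt{dT})$.
\end{theorem}

Our starting point is the search procedure of Tang, Wang and Zhang \cite{TWZ26}, which rests on the half-concavity lemma of Singla and Wang \cite{SW24}. That procedure controls an entire regular revenue curve with a few approximate evaluations. Unimodality shows which prices can be discarded, and concavity of the rising branch limits how much revenue can lie beyond two test prices.

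We cannot run such a search on the buyers, because a context may never recur. We apply its two deductions to a \emph{forecast} of the current revenue curve instead. This gives $O(\log^2T)$ test prices, arranged in levels of increasing precision. If the forecast is accurate on the first $j$ levels, then its favorite price and all later test prices lose $O(2^{-j})$. If it is inaccurate on some level, then sampling that level exposes a prediction error large enough to pay for the loss. The result is a reduction to online regression that works for any family of regular demand curves (Section~\ref{sec:alg}). For example, if the true revenue function lies in a known finite class $\G$, the regret is $\otil(\sqrt{T\log|\G|})$. The linear model is then handled by approximating the noise with piecewise polynomials.

\begin{theorem}[Informal version of Theorems~\ref{thm:lc-upper} and~\ref{thm:lc-lower}]
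For noise with a log-concave density, the regret $\otil(T^{5/9}+\sqrt{dT})$ is achievable, and $\Omega(T^{5/9})$ is unavoidable.
\end{theorem}

This rate needs one more idea, since regressing on the revenue itself would give only the exponent $4/7$. Our algorithm regresses on the \emph{difference} between the revenues of two prices. For a log-concave density, we show that the squared approximation error in this difference is a small multiple of the regret of the two prices. It can therefore be absorbed into the regret.

Two questions are not settled here. For log-concave densities, our bounds match only when $d\le T^{1/9}$. Also, our forecaster is not computationally efficient in general. For regular and MHR noise it can be implemented in time $T^{O(d)}$, but we do not obtain time polynomial in $d$.

\subsection{Further Related Works}

\xhdr{Contextual pricing with smooth noise}
Wang and Chen \cite{WC25} obtain $\widetilde\Theta(T^{3/5})$ for twice-smooth noise and strongly unimodal revenue. The closest work to ours is by Fan, Han, Lv, Xu and Zhou \cite{FHLXZ26}. They prove $\otil(T^{(2\beta-1)/(4\beta-3)}+\sqrt{dT})$ for arbitrary contexts, with a matching lower bound in $T$. They assume that $S$ is $\beta$-H\"older with $\beta\ge2$, and that the revenue loss is bounded above and below by quadratics around an interior optimum. Our exponents equal theirs at $\beta=2$ and $\beta=3$, but neither assumption holds in our classes. For instance, Laplace noise is not $\beta$-H\"older for any $\beta>2$, yet we obtain the exponent $5/9$ for it. Our lower bounds in $T$ use the standard bump method, with finitely many contexts as in \cite{FHLXZ26}; we give a construction that respects the shape constraints.

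Gong et al.\ \cite{GZMZ26} drop unimodality but keep smoothness, and Chai et al.\ \cite{CDFW26} exploit diversity of the contexts. Bracale et al.\ \cite{BBSST25} use shape-constrained estimation to avoid tuning parameters. Their constraint is monotonicity of the distribution function.

\xhdr{Learning regular distributions}
Paes Leme, Sivan, Teng and Worah \cite{LSTW23b} show that $\widetilde\Theta(\eps^{-1/2})$ bits describe a regular distribution within L\'evy distance $\eps$. Our Lemma~\ref{lem:approx} is a relative-error form of their piecewise linear approximation. For profit maximization in bilateral trade, Br\"ustle et al.\ \cite{BDFL26} obtain regret $\otil(T^{3/5})$ for regular and $\otil(\sqrt T)$ for MHR distributions. In our problem the two classes have the same rate.

\xhdr{Reductions to regression}
Sampling actions in inverse proportion to their predicted gaps goes back to Abe and Long \cite{AL99}, and Foster and Rakhlin \cite{FR20} made it a general reduction for finitely many actions. In the language of \cite{FKQR21}, our Lemma~\ref{lem:round} bounds the decision-estimation coefficient of regular pricing. Exploration at geometrically spaced points is familiar from one-dimensional convex bandits \cite{BDKP15}. Estimating reward differences with a random sign is the action centering of \cite{GTMK17,KWS18}.

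\section{Preliminary}

\xhdr{Distribution classes}
Convex functions below may take the value $+\infty$.

\begin{definition}
A distribution with survival function $S$ is \emph{regular} if $1/S$ is convex on $\mathbb R$. It is \emph{MHR} if $-\ln S$ is convex on $\mathbb R$.
\end{definition}

For a distribution with a positive density on an interval, these conditions say that the virtual value and the hazard rate, respectively, are nondecreasing; see \cite{Ewe13}. Every MHR distribution is regular, and every distribution with a log-concave density is MHR \cite{BB05}. All three classes are closed under shifts and positive scaling.

\xhdr{Additional notations}
For a survival function $S$, write $R(p)=pS(p)$, $\Opt=\max_{p\in[0,1]}R(p)$ and $\gap(p)=\Opt-R(p)$. The maximum is attained because $S$ is nonincreasing and left-continuous. We let $p^*$ be a maximizer, and take $p^*=0$ if $\Opt=0$. A subscript $t$ refers to the curve $S_t$, so that $\Reg=\E\sum_t\gap_t(P_t)$. We set $L=\lceil\log_2T\rceil+4$. In the upper bounds we assume that $T$ exceeds an absolute constant. All hidden constants are absolute.

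The next lemma is due to \cite{SW24}. Appendix~\ref{app:aux} proves it for our definition of regularity.

\begin{lemma}[Half-concavity]\label{lem:half}
If $S$ is regular, then $R$ is quasi-concave on $[0,1]$. It is nondecreasing and concave on $[0,p^*]$.
\end{lemma}

\section{A Unified Algorithm for Regular Demand}\label{sec:alg}

This section does not use the linear model. We assume only that, given the past and $x_t$, the value $v_t$ has some regular survival function $S_t$ and is independent of the seller's new random choices. The algorithm receives a finite class $\G$ of candidate revenue functions $g(x,p)\in[0,1]$. The candidates need not come from regular distributions.

\begin{definition}\label{def:fit}
A candidate $g$ is an \emph{$(\eps,\eta)$-fit} if, in every round $t$, there are a number $c_t$ and a set $B_t\subseteq[0,1]$ of Lebesgue measure at most $T^{-3}$, both determined by the past and $x_t$, such that
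\[
|g(x_t,p)-R_t(p)-c_t|\le\eps+\eta\sqrt{\gap_t(p)}\qquad\text{for all }p\in[0,1]\setminus B_t.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that every $S_t$ is regular and that $\G$ contains an $(\eps,\eta)$-fit. Then Algorithm~\ref{alg:main}, with $\gamma$ chosen as a function of $T,|\G|,\eps,\eta$, has
\[
\Reg=O\Big(L\sqrt{T(1+\ln|\G|)}+\eps LT+\eta^2L^2T\Big).
\]
\end{theorem}

\xhdr{Algorithm overview}
In each round the algorithm averages the candidates into a forecast $\widehat R$ and finds the best forecast price $\widehat p$ on a grid. The grid is shifted at random so that it rarely meets $B_t$. Level $j$ has precision $\lambda_j=2^{-j}$. Its interval $I_j$ spans the grid prices that the forecast places within $\lambda_j$ of the best.

The test prices $Q_j$ have three jobs. The two outer neighbors of $I_j$ check that the discarded prices are worse than $\widehat p$. The two endpoints check that the retained prices are almost as good as $\widehat p$. A geometric sequence starting at the left endpoint checks that no retained price is much better. The algorithm samples one test price, and a fair coin decides whether to post it or $\widehat p$. The signed revenue is an unbiased estimate of the difference between the two, and it is used to update the weights.

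\begin{algorithm}[t]
\caption{\textsc{Test the Forecast}}\label{alg:main}
\KwIn{Finite class $\G$ and a parameter $\gamma\in[2L,T]$}
Let $J$ be the largest integer with $2^{J+1}L\le\gamma$. Let $\lambda_j=2^{-j}$, and $w(g)=1$ for all $g\in\G$.\\
\For{$t=1,\dots,T$}{
Observe $x_t$ and set $\widehat R(p)=\sum_gw(g)g(x_t,p)\big/\sum_gw(g)$.\\
Draw $\omega$ uniformly from $[0,1]$ and set $I_0=\{(i-\omega)/T:i=1,\dots,T\}$.\\
Let $\widehat p$ maximize $\widehat R$ on $I_0$, and set $\widehat\Delta(p)=\widehat R(\widehat p)-\widehat R(p)$.\\
\For{$j=1,\dots,J$}{
Let $\ell_j$ and $r_j$ be the smallest and largest $p\in I_0$ with $\widehat\Delta(p)\le\lambda_j$. Set $I_j=I_0\cap[\ell_j,r_j]$.\\
Set $Q_j=\big(I_{j-1}\cap\{\ell_j-\frac1T,\ \ell_j,\ r_j,\ r_j+\frac1T\}\big)\cup\big(I_j\cap\{\ell_j+\frac{2^k}T:k=0,1,\dots\}\big)$.
}
Form $\pi$ by placing mass $1/(\gamma\lambda_j)$ on each $p\in Q_j$, for each $j$, and the remaining mass on $\widehat p$.\\
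Draw $p_t\sim\pi$ and a uniform sign $s_t$. Post $P_t=\widehat p$ if $s_t=+1$, and $P_t=p_t$ otherwise.\\
Observe $y_t$. Set $Y_t=2s_tP_ty_t$ and $D_t(g)=g(x_t,\widehat p)-g(x_t,p_t)$.\\
Multiply each $w(g)$ by $\exp(-(D_t(g)-Y_t)^2/18)$.
}
\end{algorithm}

The intervals are nested, each contains $\widehat p$, and $Q_j\subseteq I_{j-1}$. Since $|Q_j|\le L$, the test prices receive total mass at most $2^{J+1}L/\gamma\le1$, so $\pi$ is well defined. The choice of $J$ also gives
\begin{equation}\label{eq:J}
0\le J\le L-4,\qquad 1/T\le\lambda_J\le4L/\gamma .
\end{equation}

\subsection{Proving Theorem~\ref{thm:main}}

Fix a round and its grid, and drop the subscript $t$. Let $\Delta(p)=R(\widehat p)-R(p)$ be the true counterpart of $\widehat\Delta(p)$. Call level $j$ \emph{accurate} if $|\widehat\Delta(p)-\Delta(p)|\le\lambda_j$ for every $p\in Q_j$. The first two statements below hold for any forecast $\widehat R$.

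\begin{claim}\label{clm:cert}
Let $0\le j\le J$. If levels $1,\dots,j$ are accurate, then $\gap(p)\le7\lambda_j$ for every $p\in I_j$.
\end{claim}

This claim lets us charge the regret of a round to the error of its forecast.

\begin{lemma}\label{lem:round}
Given the forecast and the grid, the posted price $P$ satisfies
\[
\E\,\gap(P)\le\frac{7L^2}{\gamma}+14\gamma\,\E_{p\sim\pi}\big(\widehat\Delta(p)-\Delta(p)\big)^2 .
\]
\end{lemma}

The total error is bounded by the usual analysis of exponential weights \cite{CL06}.

\begin{claim}\label{clm:ew}
For every fixed $g\in\G$,
\[
\E\sum_t\big(\widehat\Delta_t(p_t)-\Delta_t(p_t)\big)^2\le18\ln|\G|+\E\sum_t\big(D_t(g)-\Delta_t(p_t)\big)^2 .
\]
\end{claim}

These three statements are proved in Appendix~\ref{app:alg}. We now combine them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be an $(\eps,\eta)$-fit. The $i$th grid point is uniform on $[(i-1)/T,i/T]$, so the grid of round $t$ meets $B_t$ with probability at most $T\cdot T^{-3}$. If it avoids $B_t$, we apply Definition~\ref{def:fit} at $\widehat p_t$ and at $p_t$. The constant $c_t$ cancels, and
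\[
\big(D_t(g)-\Delta_t(p_t)\big)^2\le8\eps^2+4\eta^2\big(\gap_t(\widehat p_t)+\gap_t(p_t)\big).
\]
In any case the left side is at most $4$. Each of the two prices is posted with probability $1/2$, so
\[
\E\sum_t\big(D_t(g)-\Delta_t(p_t)\big)^2\le8T\eps^2+8\eta^2\,\Reg+4/T.
\]
Let $A=1+\ln|\G|+T\eps^2$. Lemma~\ref{lem:round} and Claim~\ref{clm:ew} give
\[
\Reg\le\frac{7L^2T}{\gamma}+252\gamma A+112\gamma\eta^2\,\Reg .
\]
Choose $\gamma=\min\{L\sqrt{T/A},\,1/(224\eta^2)\}$. The last term is then at most $\Reg/2$. Hence
\[
\Reg\le14L^2T/\gamma+504\gamma A=O\big(L\sqrt{TA}+\eta^2L^2T\big),
\]
which is the stated bound.

It remains to consider $\gamma\notin[2L,T]$. If $\gamma<2L$, then $L^2T/\gamma>T$. If $\gamma>T$, then $L\sqrt{TA}>T$. In both cases the stated bound is $\Omega(T)$ and holds for any prices.
\end{proof}

Exponential weights can be replaced by any online regression method.

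\begin{corollary}\label{cor:oracle}
Suppose that every $S_t$ is regular, and that a forecaster guarantees $\E\sum_t(\widehat R_t(P_t)-R_t(P_t))^2\le\Est$. Using its forecasts in Algorithm~\ref{alg:main} gives $\Reg=O(L\sqrt{T(1+\Est)})$.
\end{corollary}

\begin{proof}
In each round, $\E_{p\sim\pi}(\widehat\Delta(p)-\Delta(p))^2\le4\,\E(\widehat R(P)-R(P))^2$. Lemma~\ref{lem:round} then gives $\Reg\le7L^2T/\gamma+56\gamma\,\Est$. Take $\gamma=L\sqrt{T/(1+\Est)}$, and treat $\gamma\notin[2L,T]$ as above.
\end{proof}

\section{Upper Bounds for Regular and MHR}\label{sec:upper}

We return to the linear model and build a small class that contains a fit. The argument $p-\theta^\top x$ of $S$ always lies in $Z=[-2T,2T]$.

\subsection{Approximating the Noise}

Call a function on $Z$ \emph{$K$-simple of degree $k$} if $Z$ can be partitioned into at most $K$ intervals such that the function is a polynomial of degree at most $k$ on each of them, apart from \emph{exceptional} intervals of total length at most $3T^{-5}$. We will apply the next lemma first to a survival function and later to a density.

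\begin{lemma}\label{lem:approx}
Let $\varphi:\mathbb R\to[0,\infty)$ be such that $1/\varphi$ is convex, and either $\varphi\le1$ or $\int\varphi\le1$. For every $\rho\in[T^{-1/2},1]$ there is an $O(\rho^{-1}\log T)$-simple function $\widetilde\varphi\ge0$ of degree $1$ with
\[
0\le\varphi-\widetilde\varphi\le7\rho^2\varphi+T^{-2}\qquad\text{on }Z.
\]
\end{lemma}

Next we discretize. Let $\tau=T^{-8}$. A function $q\in\mathcal Q_K$ is described by at most $K$ disjoint open intervals with endpoints in $\tau\mathbb Z\cap Z$, and by three numbers in $\tau\mathbb Z\cap[0,1]$ for each interval. On each interval, $q$ is the quadratic that takes these three values at the endpoints and the midpoint, clipped to $[0,1]$. Elsewhere $q=0$. Define
\[
\G_K=\big\{(x,p)\mapsto p\,q(p-\vartheta^\top x)\ :\ q\in\mathcal Q_K,\ \vartheta\in(\tau\mathbb Z\cap[-1,1])^d\big\},
\]
with one member for each description. Each number in a description has $T^{O(1)}$ possible values, so
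\begin{equation}\label{eq:size}
\ln|\G_K|=O((d+K)\log T).
\end{equation}

\begin{lemma}\label{lem:disc}
Let $K\le T$, let $\widetilde S:Z\to[0,1]$ be $K$-simple of degree $2$, and let $\theta\in[-1,1]^d$. There is $g\in\G_K$ such that, for every $x\in[-1,1]^d$,
\[
|g(x,p)-p\,\widetilde S(p-\theta^\top x)|\le1/T
\]
for all $p\in[0,1]$ outside a set of measure at most $T^{-3}$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:upper}.

\subsection{The Regret Bound}

\begin{theorem}\label{thm:reg-upper}
For regular noise, and hence for MHR noise, Algorithm~\ref{alg:main} with the class $\G_K$ for a suitable $K=O(T^{1/5}\log T)$ has
\[
\Reg=O\big((T^{3/5}+\sqrt{dT})\log^2T\big).
\]
\end{theorem}

\begin{proof}
Every $S_t$ is a shift of $S$, so it is regular. Apply Lemma~\ref{lem:approx} with $\varphi=S$ and $\rho=T^{-1/5}$. This gives a $K$-simple function $\widetilde S:Z\to[0,1]$ with $|S-\widetilde S|\le8T^{-2/5}$. By Lemma~\ref{lem:disc}, the class $\G_K$ contains a $(9T^{-2/5},0)$-fit with $c_t=0$. By \eqref{eq:size}, $\ln|\G_K|=O(d\log T+T^{1/5}\log^2T)$. Substituting in Theorem~\ref{thm:main} gives the bound.
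\end{proof}

\xhdr{Running time}
Enumerating $\G_K$ can be avoided here. Use Corollary~\ref{cor:oracle} with the forecaster that multiplies $w(g)$ by $\exp(-(g(x_t,P_t)-P_ty_t)^2/2)$ in round $t$. Since $c_t=0$, the argument for Claim~\ref{clm:ew} gives $\Est\le2\ln|\G_K|+81T^{1/5}+1$, so the regret bound is unchanged. For fixed $\vartheta$, each past loss now depends on $q$ at a single point. The weight of $q$, divided by that of the zero function, is thus a product over the intervals of $q$. Weighted sums over $\mathcal Q_K$ can therefore be computed by dynamic programming from left to right, with the current endpoint and the number of intervals used as the state. Summing over $\vartheta$ takes $T^{O(d)}$ arithmetic operations in total.

\section{Lower Bounds for Regular and MHR}\label{sec:lower}

Since MHR distributions are regular, one lower bound covers both classes.

\begin{theorem}\label{thm:mhr-lower}
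Every algorithm has regret $\Omega(T^{3/5}+\sqrt{dT})$ on some instance with MHR noise and values in $[0,1]$.
\end{theorem}

The theorem follows from Lemma~\ref{lem:horizon} with $\beta=2$ and Lemma~\ref{lem:dim}. In both proofs we let prices and values range over $[0,2]$. Halving the prices, the contexts and the noise gives an instance of our model with half the regret. For a sign vector $\sigma$, we write $\sigma^k$ for $\sigma$ with its $k$th sign flipped, and $\mathbb P_\sigma$ for the law of the transcript on the instance indexed by $\sigma$.

\subsection{Dependence on the Horizon}

\begin{lemma}\label{lem:horizon}
Let $\beta\in\{2,3\}$. Every algorithm has regret $\Omega(T^{(2\beta-1)/(4\beta-3)})$ on some instance with known $\theta$, i.i.d.\ contexts and values in $[0,1]$. The noise is MHR and has a log-concave distribution function. If $\beta=3$, it also has a log-concave density.
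\end{lemma}

\begin{proof}
Let $\psi(y)=y(1-y^2)^4$ for $|y|\le1$, and $\psi(y)=0$ otherwise. This function is three times continuously differentiable. Let $M$ bound its first three derivatives in absolute value, and set
\[
\kappa=\min\Big\{\frac1{25},\frac1{2M}\Big\},\qquad N=\lceil T^{1/(4\beta-3)}\rceil,\qquad h=\frac1{20N},\qquad a=\kappa h^{\beta-1}.
\]
For $k=1,\dots,N$, let $z_k=0.45+(2k-1)h$ and $b_k(z)=ah\,\psi((z-z_k)/h)$. These bumps are nonzero on disjoint subsets of $[0.45,0.55]$. Let $S_0(z)=1-z^2$ on $[0,1]$, extended by $1$ on the left and $0$ on the right. For $\sigma\in\{\pm1\}^N$ define
\[
S_\sigma=S_0+\sum_k\sigma_kb_k .
\]

\xhdr{Checking the shape}
On $[0,1]$ the function $f=-S_\sigma'$ has $f(0)=0$, $f(1)=2$ and $|f'-2|\le Ma/h\le1/2$. So $f$ is an increasing density, and the distribution is MHR. Its distribution function satisfies $F(z)\le\frac23\int_0^zff'=f(z)^2/3$. Hence $Ff'\le f^2$, and $F$ is log-concave. If $\beta=3$, then $|f''|\le Ma/h^2\le1/2$. Hence $ff''\le1\le(f')^2$, and $f$ is log-concave.

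\xhdr{Bounding the gaps}
Take $\theta=e_1$ and $x_t=u_{k_t}e_1$, where the indices $k_t$ are independent and uniform, and
\[
u_k=\frac{1-3z_k^2}{2z_k}\in[0.08,0.44],\qquad \bar p_k=u_k+z_k\in[0.63,0.89].
\]
Fix a context $k$. For a price $p\in[0,2]$, write $z=p-u_k$ and $w=p-\bar p_k$. Let $R_0$ and $R_\sigma$ be the revenue curves under $S_0$ and $S_\sigma$. For $z\in[0,1]$, expanding the cubic $R_0$ gives
\[
R_0(\bar p_k)-R_0(p)=w^2(u_k+2z_k+z)\in[0.9w^2,\,3w^2].
\]
For $z\notin[0,1]$, the left side is at least $0.9\cdot0.45^2>0.18$. So it is at least $w^2/25$ for every price.

We have $|b_k(z)|\le a|w|$ because $|\psi(y)|\le|y|$. For $j\ne k$, the bump $b_j(z)$ is at most $ah$ in absolute value and vanishes unless $|w|\ge h$. At most one bump is nonzero at $z$, and in that case $p\le1$. Therefore
\begin{equation}\label{eq:bump}
\sum_jb_j(z)^2\le a^2w^2,\qquad|R_\sigma(p)-R_0(p)|\le a|w| .
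\end{equation}
In particular $R_\sigma(\bar p_k)=R_0(\bar p_k)$. So $\gap(p)\ge w^2/25-a|w|\ge w^2/50-12.5a^2$, that is,
\begin{equation}\label{eq:w}
w^2\le50\,\gap(p)+625a^2 .
\end{equation}

Now consider the price with $w=\sigma_ka/24$. Since $a\le h/25$ and $\psi(y)\ge y/2$ on $[0,1/4]$, it has $\sigma_kb_k(z)\ge a^2/48$. It also exceeds $1/2$. Hence
\[
\Opt\ge R_0(\bar p_k)+\frac{a^2}{96}-3\Big(\frac a{24}\Big)^2=R_0(\bar p_k)+\frac{a^2}{192}.
\]
On the other hand, every price with $\sigma_kw\le0$ has $R_\sigma(p)\le R_0(\bar p_k)$. For $|w|\le h$ this holds because $\sigma_kb_k(z)\le0$. For $|w|>h\ge25a$ it holds because $a|w|\le w^2/25$. Thus
\begin{equation}\label{eq:side}
\sigma_k(p-\bar p_k)\le0\quad\Longrightarrow\quad\gap(p)\ge a^2/192 .
\end{equation}

\xhdr{Bounding the information}
We have $Ta^2=\Omega(T^{(2\beta-1)/(4\beta-3)})$, so we may assume that the regret is at most $Ta^2$ for every $\sigma$. Under $\sigma$ and $\sigma^k$, the sale probabilities at $z$ differ by $2|b_k(z)|$. Where they differ, both lie in $[0.2,0.8]$, so the divergence of one observation is at most $25b_k(z)^2$. The chain rule, \eqref{eq:bump} and \eqref{eq:w} give
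\[
\frac1N\sum_k\KL(\mathbb P_\sigma\|\mathbb P_{\sigma^k})\le\frac{25a^2}N\,\E_\sigma\sum_t(P_t-\bar p_{k_t})^2\le\frac{16875\,Ta^4}N\le16875\,\kappa^4\le\frac12 .
\]
By Pinsker's and Jensen's inequalities, $\TV(\mathbb P_\sigma,\mathbb P_{\sigma^k})$ is at most $1/2$ on average over $\sigma$ and $k$.

The index $k_t$ is independent of the past. So, given $k_t=k$, the probabilities of $\sigma_k(P_t-\bar p_k)\le0$ on the two instances $\sigma$ and $\sigma^k$, each with its own sign, sum to at least $1-\TV(\mathbb P_\sigma,\mathbb P_{\sigma^k})$. Averaged over $\sigma$, each round therefore posts a price on the wrong side with probability at least $1/4$. By \eqref{eq:side}, the average regret is at least $Ta^2/768$.
\end{proof}

\subsection{Dependence on the Dimension}

A jump in the hazard rate creates a kink at the optimal price. An error in $\theta$ then causes a loss of first order, while it yields information only of second order.

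\begin{lemma}\label{lem:dim}
There is an MHR noise distribution such that every algorithm, even one that knows this distribution, has regret $\Omega(\sqrt{dT})$ on some instance with values in $[0,1]$.
\end{lemma}

\begin{proof}
Let $\zeta$ have survival function $\bar S(z)=1-z^2$ on $[0,1/2]$ and $\bar S(z)=3(1-z)^2$ on $[1/2,1]$. Its hazard rate increases from $0$ to $4/3$, jumps to $4$, and then keeps increasing. So $\zeta$ is MHR. Take the noise to be $0.1+\zeta$. Let $n=\lfloor T/d\rfloor$ and $h=1/(20\sqrt n)$, and let $\theta=h\sigma$ with $\sigma\in\{\pm1\}^d$. In the first $dn$ rounds, present each of $e_1,\dots,e_d$ exactly $n$ times in a fixed order. We count only these rounds.

At context $e_i$, write $u=0.1+\sigma_ih\in[0.05,0.15]$ and $z=p-u$. The derivative of the revenue is $1$ for $z<0$, and it is $1-3z^2-2uz\ge0.1$ for $0<z<1/2$. For $1/2<z<1$ it is $3(1-z)(1-z-2p)\le0$, which is at most $-0.72$ when $z\le0.6$. Hence the optimal price is $0.6+\sigma_ih$, and every price with $\sigma_i(p-0.6)\le0$ has gap at least $h/10$.

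Both $\sqrt{\bar S}$ and $\sqrt{1-\bar S}$ are $3$-Lipschitz on $\mathbb R$. So at context $e_i$ and any price, the observations under $\sigma$ and $\sigma^i$ have Hellinger affinity at least $1-36h^2$. At other contexts they have the same law. By Lemma~\ref{lem:info}, the transcripts of these rounds have affinity at least $1-36nh^2=0.91$, so their total variation distance is at most $1/2$. Averaged over $\sigma$, each round posts a price on the wrong side of $0.6$ with probability at least $1/4$. The average regret is at least $dnh/40=\Omega(\sqrt{dT})$.
\end{proof}

\section{Results for Log-Concave Densities}\label{sec:lc}

\subsection{Upper Bound}

We now approximate the density instead of the survival function, and use the parameter $\eta$ of Definition~\ref{def:fit}. We need the following growth property of MHR revenue curves, proved in Appendix~\ref{app:lc}.

\begin{lemma}\label{lem:growth}
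If $S$ is MHR, then $|p-p^*|\,S(p)\le e\sqrt{\gap(p)}$ for all $p\in[0,1]$.
\end{lemma}

\begin{theorem}\label{thm:lc-upper}
For noise with a log-concave density, Algorithm~\ref{alg:main} with the class $\G_K$ for a suitable $K=O(T^{1/9}\log T)$ has
\[
\Reg=O\big((T^{5/9}+\sqrt{dT})\log^2T\big).
\]
\end{theorem}

\begin{proof}
Let $f$ be the density. The function $1/f=e^{-\ln f}$ is convex, so Lemma~\ref{lem:approx} with $\rho=T^{-1/9}$ gives a $K$-simple approximation $\widetilde f$ of degree $1$. On $Z$ define
\[
\widetilde S(z)=S(2T)+\int_z^{2T}\widetilde f,\qquad V(z)=S(z)-\widetilde S(z)=\int_z^{2T}(f-\widetilde f).
\]
Then $\widetilde S$ is $K$-simple of degree $2$ and takes values in $[0,1]$. Integrating the bound of Lemma~\ref{lem:approx} shows that, for all $z,z'\in Z$,
\[
0\le V(z)\le7\rho^2S(z)+4/T,\qquad|V(z)-V(z')|\le7\rho^2|S(z)-S(z')|+4/T .
\]
Fix a round $t$. Write $V_t(p)=V(p-\theta^\top x_t)$, and let $p^*$ be the optimal price of this round. Then
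\begin{align*}
|pV_t(p)-p^*V_t(p^*)|&\le|p-p^*|\,V_t(p)+p^*|V_t(p)-V_t(p^*)|\\
&\le7\rho^2\big(|p-p^*|\,S_t(p)+p^*|S_t(p)-S_t(p^*)|\big)+8/T .
\end{align*}
Note that $p^*(S_t(p^*)-S_t(p))=\gap_t(p)+(p-p^*)S_t(p)$. Since $S_t$ is MHR and $\gap_t\le1$, Lemma~\ref{lem:growth} bounds the expression in parentheses by $(2e+1)\sqrt{\gap_t(p)}\le7\sqrt{\gap_t(p)}$.

Let $g\in\G_K$ be the candidate that Lemma~\ref{lem:disc} provides for $\widetilde S$. Outside a set of measure at most $T^{-3}$, the difference $g(x_t,p)-R_t(p)$ is within $1/T$ of $-pV_t(p)$. So $g$ is a $(9/T,\,49\rho^2)$-fit with $c_t=-p^*V_t(p^*)$. By \eqref{eq:size}, $\ln|\G_K|=O(d\log T+T^{1/9}\log^2T)$. Since $\rho^4T=T^{5/9}$, Theorem~\ref{thm:main} gives the bound.
\end{proof}

\subsection{Lower Bound}

Taking $\beta=3$ in Lemma~\ref{lem:horizon} shows that the exponent cannot be improved.

\begin{theorem}\label{thm:lc-lower}
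Every algorithm has regret $\Omega(T^{5/9})$ on some instance in which the noise has a log-concave density, even if $\theta$ is known and the contexts are i.i.d.
\end{theorem}

The pricing literature often assumes only that the distribution function $F$ and $1-F$ are both log-concave \cite{JN19}. By Theorem~\ref{thm:reg-upper} and Lemma~\ref{lem:horizon} with $\beta=2$, the minimax regret under that assumption is $\widetilde\Theta(T^{3/5})$ for fixed $d$. Log-concavity of the density therefore makes the problem strictly easier.

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $H=1/S$. For $c>0$, the set $\{p\in[0,1]:R(p)\ge c\}$ equals $\{p\in[0,1]:cH(p)-p\le0\}$, which is an interval. So $R$ is quasi-concave, and hence nondecreasing on $[0,p^*]$.

If $p^*>0$, then $H$ is finite on $(-\infty,p^*]$. It is continuous there, by convexity and the left-continuity of $S$. With $H'$ denoting the right derivative, the right derivative of $R$ on $[0,p^*)$ is $(H-pH')/H^2$. The numerator is nonnegative because $R$ is nondecreasing, and it is nonincreasing because $H$ is convex. The denominator is nondecreasing. So the right derivative of $R$ is nonincreasing, and $R$ is concave on $[0,p^*]$.
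\end{proof}

The lower bounds use the following standard facts; see \cite[Chapter 2]{Tsy09}. The Hellinger affinity of two laws is $\alpha(\mathbb P,\mathbb Q)=\int\sqrt{d\mathbb P\,d\mathbb Q}$.

\begin{lemma}\label{lem:info}
For all laws $\mathbb P$ and $\mathbb Q$, we have $\TV\le\sqrt{\KL/2}$ and $\TV\le\sqrt{1-\alpha^2}$. For Bernoulli laws with means $q$ and $q'$,
\[
\KL\le\frac{(q-q')^2}{q'(1-q')},\qquad \alpha=1-\tfrac12\big(\sqrt q-\sqrt{q'}\big)^2-\tfrac12\big(\sqrt{1-q}-\sqrt{1-q'}\big)^2 .
\]
Suppose one algorithm is run on two instances with the same contexts, and in round $t$ the two laws of $y_t$ have affinity at least $\alpha_t$ for every history and price. Then the transcripts have affinity at least $\prod_t\alpha_t$.
\end{lemma}

The last statement follows by integrating out the rounds one at a time, starting from the last.

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

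\subsection{Proof of Claim~\ref{clm:cert}}

The case $j=0$ is trivial, so let $j\ge1$.

\xhdr{Discarded prices are worse than $\widehat p$}
Let $p\in I_0\setminus I_j$, and let $i\le j$ be the first level with $p\notin I_i$. Suppose that $p>r_i$; the case $p<\ell_i$ is symmetric. The grid point $b=r_i+1/T$ satisfies $r_i<b\le p$. It therefore lies in $I_{i-1}$, and hence in $Q_i$. By the definition of $r_i$ we have $\widehat\Delta(b)>\lambda_i$, so accuracy gives $R(b)<R(\widehat p)$. Since $\widehat p<b\le p$, quasi-concavity gives $R(p)\le R(b)<R(\widehat p)$.

\xhdr{Retained prices are almost as good as $\widehat p$}
The endpoints $\ell_j$ and $r_j$ lie in $Q_j$ and have $\widehat\Delta\le\lambda_j$, so they have $\Delta\le2\lambda_j$. By quasi-concavity,
\begin{equation}\label{eq:retained}
R(p)\ge R(\widehat p)-2\lambda_j\qquad\text{for all }p\in I_j .
\end{equation}

\xhdr{No price is much better than $\widehat p$}
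We show that
\begin{equation}\label{eq:top}
\Opt\le R(\widehat p)+4\lambda_j+1/T .
\end{equation}
If no grid point is at most $p^*$, then $\Opt\le p^*\le1/T$ and we are done. Otherwise let $p^\dagger$ be the largest such point. Then $p^\dagger\ge p^*-1/T$ and $S(p^\dagger)\ge S(p^*)$, so $\Opt\le R(p^\dagger)+1/T$. It suffices to prove $R(p^\dagger)\le R(\widehat p)+4\lambda_j$.

If $p^\dagger\notin I_j$, this follows from the first step. Every $m\in Q_j$ has $\widehat\Delta(m)\ge0$, and hence $R(m)\le R(\widehat p)+\lambda_j$. This covers the case $p^\dagger=\ell_j$. In the remaining case, choose $k\ge0$ with
\[
m:=\ell_j+2^k/T\le p^\dagger<\ell_j+2^{k+1}/T .
\]
Then $m\in Q_j$. By Lemma~\ref{lem:half}, $R$ is nondecreasing and concave on $[\ell_j,p^\dagger]$, so
\[
R(p^\dagger)-R(\ell_j)\le\frac{p^\dagger-\ell_j}{m-\ell_j}\big(R(m)-R(\ell_j)\big)\le2\big(R(m)-R(\ell_j)\big).
\]
Together with \eqref{eq:retained}, this gives $R(p^\dagger)\le2R(m)-R(\ell_j)\le R(\widehat p)+4\lambda_j$, which proves \eqref{eq:top}.

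By \eqref{eq:retained}, \eqref{eq:top} and \eqref{eq:J}, every $p\in I_j$ has $\gap(p)\le6\lambda_j+1/T\le7\lambda_j$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Let $k\in\{0,\dots,J\}$ be the largest index such that levels $1,\dots,k$ are accurate. For $1\le j\le k$, the set $Q_j$ lies in $I_{j-1}$, so its prices have gap at most $14\lambda_j$ by Claim~\ref{clm:cert}. The mass placed at level $j$ thus contributes at most $14L/\gamma$ to $\E_{p\sim\pi}\gap(p)$. All other mass of $\pi$ lies in $I_k$, and so does $\widehat p$. There the gap is at most $7\lambda_k$. Therefore
\[
\E\,\gap(P)=\tfrac12\gap(\widehat p)+\tfrac12\E_{p\sim\pi}\gap(p)\le\frac{7LJ}{\gamma}+7\lambda_k .
\]
If $k=J$, then \eqref{eq:J} bounds the right side by $7L(J+4)/\gamma\le7L^2/\gamma$. If $k<J$, then some price in $Q_{k+1}$ has $|\widehat\Delta-\Delta|>\lambda_{k+1}$. Its mass is at least $1/(\gamma\lambda_{k+1})$, so
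\[
\gamma\,\E_{p\sim\pi}\big(\widehat\Delta(p)-\Delta(p)\big)^2\ge\lambda_{k+1}=\lambda_k/2 .
\]
The lemma follows in both cases. \qed

\subsection{Proof of Claim~\ref{clm:ew}}

We have $|D_t(g)|\le1$ and $|Y_t|\le2$, and the function $a\mapsto\exp(-(a-Y_t)^2/18)$ is concave where $|a-Y_t|\le3$. The number $\widehat\Delta_t(p_t)$ is the weighted average of the numbers $D_t(g)$. By Jensen's inequality, round $t$ multiplies the total weight by at most $\exp(-(\widehat\Delta_t(p_t)-Y_t)^2/18)$. The total weight starts at $|\G|$ and is always at least the weight of $g$. Hence
\[
\sum_t\big(\widehat\Delta_t(p_t)-Y_t\big)^2\le18\ln|\G|+\sum_t\big(D_t(g)-Y_t\big)^2 .
\]
Condition on everything drawn before the sign $s_t$. Then $\widehat\Delta_t(p_t)$ and $D_t(g)$ are fixed, and $Y_t$ has mean $R_t(\widehat p_t)-R_t(p_t)=\Delta_t(p_t)$. Taking expectations and subtracting the conditional variances of the $Y_t$ from both sides proves the claim. \qed

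\section{Missing Proofs in Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:approx}}

Let $H=1/\varphi$, restricted to $Z$. On exceptional intervals we set $\widetilde\varphi=\varphi$. Single points may be treated as exceptional intervals.

The set $\{H>T^2\}$ consists of at most two intervals. There $\varphi<T^{-2}$, and we set $\widetilde\varphi=0$. The set $\{H<T^{-5}\}$ is an interval, which we declare exceptional. It is empty if $\varphi\le1$, and it has length at most $T^{-5}$ if $\int\varphi\le1$. Apart from $O(1)$ points, the rest of $Z$ consists of at most two open intervals, on each of which $H$ is convex, monotone and between $T^{-5}$ and $T^2$.

Consider one of these intervals. By symmetry, assume that $H$ is nondecreasing on it. The right derivative $H'$ is also nondecreasing, and it splits the interval into three parts.
\begin{itemize}
\item The part where $H'>T^7$ has length at most $T^{-5}$. We declare it exceptional.
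\item On the part where $H'<T^{-7}$, the function $H$ increases by at most $4T^{-6}\le4\rho^2\inf H$. We let $\widetilde\varphi$ be the infimum of $\varphi$ on this part, so that $0\le\varphi-\widetilde\varphi\le4\rho^2\varphi$.
\item We partition the remaining part according to the values of $\lfloor\log_{1+\rho}H\rfloor$ and $\lfloor\log_{1+\rho}H'\rfloor$. Both are monotone and take $O(\rho^{-1}\log T)$ values, so this gives $O(\rho^{-1}\log T)$ intervals.
\end{itemize}
On an interval of the last kind, there is $m>0$ such that $|\varphi'|=H'/H^2$ lies between $m$ and $(1+\rho)^3m\le(1+7\rho)m$ almost everywhere. Let $b$ be its right endpoint, and set $\widetilde\varphi(z)=\varphi(b^-)+m(b-z)$. The function $\varphi$ is locally Lipschitz there and varies by a factor of at most $1+\rho$. Hence
\[
0\le\varphi(z)-\widetilde\varphi(z)\le7\rho\,m(b-z)\le7\rho\big(\varphi(z)-\varphi(b^-)\big)\le7\rho^2\varphi(z).
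\]
The exceptional intervals have total length at most $3T^{-5}$. \qed

\subsection{Proof of Lemma~\ref{lem:disc}}

Round each coordinate of $\theta$ to obtain $\vartheta$. Then $|(\theta-\vartheta)^\top x|\le d\tau\le T^{-7}$ for every context $x$.

Keep the non-exceptional intervals of $\widetilde S$ that have length at least $T^{-5}$. On a kept interval, $\widetilde S$ is a quadratic with values in $[0,1]$. Markov's inequality for polynomials bounds the derivative of such a quadratic by $4$ divided by the length of the interval, and hence by $4T^5$. Move the endpoints of each kept interval inward to the nearest points of $\tau\mathbb Z$. Round the values of the quadratic at the new endpoints and midpoint to $\tau\mathbb Z\cap[0,1]$. This describes a function $q\in\mathcal Q_K$. Quadratic interpolation at three equally spaced points amplifies errors by at most $5/4$, and clipping cannot increase them. So $|q-\widetilde S|\le2\tau$ on each shrunken interval.

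Let $g(x,p)=p\,q(p-\vartheta^\top x)$. Suppose that $z=p-\theta^\top x$ lies in a kept interval, at distance more than $2T^{-7}$ from its endpoints. Then $z'=p-\vartheta^\top x$ lies in the corresponding shrunken interval, and
\[
|q(z')-\widetilde S(z)|\le2\tau+4T^5\cdot T^{-7}\le1/T .
\]
The remaining prices have measure at most $3T^{-5}+KT^{-5}+4KT^{-7}\le T^{-3}$. \qed

\section{Missing Proofs in Section~\ref{sec:lc}}\label{app:lc}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
The left side is zero if $\Opt=0$ or $S(p)=0$, so assume otherwise. Let $y=p/p^*-1\ge-1$. For $\lambda\in(0,1)$, the price $p^*(1+\lambda y)$ lies between $p^*$ and $p$. Optimality of $p^*$ and concavity of $\ln S$ give
\[
\ln\Opt\ge\ln p^*+\ln(1+\lambda y)+(1-\lambda)\ln S(p^*)+\lambda\ln S(p).
\]
Subtract $\ln\Opt=\ln p^*+\ln S(p^*)$, divide by $\lambda$, and let $\lambda\to0$. This yields $S(p)\le S(p^*)e^{-y}$, and therefore
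\[
|p-p^*|\,S(p)\le\Opt\cdot|y|e^{-y},\qquad\gap(p)\ge\Opt\cdot e^{-y}(e^y-1-y).
\]
For $y\ge-1$ we have $e^y-1-y=y^2\int_0^1(1-s)e^{sy}\,ds\ge y^2/e$. Using $\Opt\le1$ and $e^{-y}\le e$, we conclude that
\[
\big(|p-p^*|\,S(p)\big)^2\le\Opt^2\,y^2e^{-2y}\le e^2\,\gap(p).\qedhere
\]
\end{proof}

\end{document}
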